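# Five-term relations for wreath Macdonald polynomials: all $r$ and all slopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Romero and Wen proved five-term relations between multiplication operators and Delta operators for wreath Macdonald polynomials, for $r\ge3$. We attach an operator to every monotone simple closed curve on the torus with $r$ punctures. We prove a five-term relation for any two such curves that cross once, and for such a curve and a vertical one that cross once. The Romero–Wen relations are the case of one horizontal and one vertical curve. Our theorem holds for every $r\ge 1$, including the missing case $r=2$. The proof identifies wreath Macdonald polynomials with partial antisymmetrizations of nonsymmetric Macdonald polynomials.

## 1. Introduction

### 1.1 Notation

We follow the conventions of [RW1]. Fix $r\ge1$ and an $r$-core $\alpha$. Partitions $\lambda,\mu$ always have $r$-core $\alpha$. The cell in column $a\ge 0$ and row $b\ge0$ has weight $\chi=q^at^b$ and color $b-a \bmod r$.

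The $r$-quotient $(\lambda^0,\dots,\lambda^{r-1})$ is defined as follows. Take $N\ge\ell(\lambda)$ divisible by $r$. Let $N_i$ count the numbers $\lambda_m+N-m$, $1\le m\le N$, that are congruent to $r-1-i$ modulo $r$. These numbers are
$$r(\lambda^i_m+N_i-m)+r-1-i,\qquad 1\le m\le N_i.$$
The $N_i$ depend only on $N$ and $\alpha$. They determine $\alpha$ and tend to infinity with $N$.

Let $\mathbb K=\mathbb Q(q,t)$. A bar denotes the substitution $(q,t)\mapsto(q^{-1},t^{-1})$. Let $\Lambda$ be the ring of functions over $\mathbb K$ symmetric in each of the alphabets $X^{(i)}$, $i\in\mathbb Z/r$, and let $p_n^{(i)}$ be the power sums. The functions $s_{[\lambda]}=\prod_i s_{\lambda^i}[X^{(i)}]$ form an orthonormal basis for the Hall pairing $\langle\,,\rangle$.

On the span of the power sums, put $Sp_n^{(i)}=p_n^{(i-1)}$. For $z\in\{q,1/t\}$, let $\phi_z$ be the algebra automorphism $p_n^{(i)}\mapsto(1-z^nS)p_n^{(i)}$. The wreath Macdonald polynomial $H_\lambda$ [Ha, BF] is characterized up to a scalar by
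$$\phi_qH_\lambda\in\operatorname{span}\{s_{[\mu]}:\mu\ge\lambda\},\qquad \phi_{1/t}H_\lambda\in\operatorname{span}\{s_{[\mu]}:\mu\le\lambda\}.\tag{1.1}$$
The order is dominance. The scalar plays no role below.

For a color $s$, let $\Delta_s(v)$, $\bar\Delta_s(v)$ and $\nabla_s$ act on $H_\lambda$ by
$$\prod(1+v\chi),\qquad \prod(1+v\chi^{-1}),\qquad \prod\chi,$$
respectively, where the products run over the cells of $\lambda$ of color $s$. Put
$$\tilde X^{(i)}=\sum_{a,b\ge0}q^at^bX^{(i-a+b)},\qquad \mathcal P_i(u)=\sum_k u^ke_k[\tilde X^{(i)}],\qquad \mathcal T_i(u)=\sum_k u^kh_k^\perp[X^{(i)}].$$
The series $\mathcal P_i(u)$ acts by multiplication.

### 1.2 Previous results

The main theorem of Romero and Wen [RW1] states, after a change of signs, that for $r\ge3$ and all colors $i,s$,
$$\Delta_s(v)\,\mathcal P_i(u)=\mathcal P_i(u)\cdot\nabla_s\mathcal P_i(uv)\nabla_s^{-1}\cdot\Delta_s(v).\tag{1.2}$$
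They also prove two companion relations for $\mathcal T_i$ and deduce recursions for Pieri coefficients. Their proof uses the wreath Tesler identity [RW2], which rests on Wen's theorem [W] for $r\ge3$. The case $r=2$ is left open in [RW2]. I know of no later extension of (1.2).

For $r=1$, Garsia and Mellit [GM] proved more than (1.2). They constructed an operator for every coprime pair $(m,n)$ of nonnegative integers, and proved a five-term relation whenever $mn'-m'n=1$.

Zenkevich [Z] proposed a pentagon identity in the quantum toroidal $\mathfrak{gl}_1$ algebra. Hu [Hu] proved one in HOMFLYPT skein algebras, for curves crossing once. Neither paper concerns wreath Macdonald polynomials.

### 1.3 The new result

Let $\mathbb T=\mathbb R^2/\mathbb Z^2$. Let $\Sigma$ be $\mathbb T$ with the $r$ diagonal points
$$o_i=\Big(1-\tfrac{i+1}r\Big)(1,1),\qquad 0\le i<r,$$
removed. Let $a_i$ be the rightward horizontal circle, and $b_i$ the upward vertical circle, through $o_i+\frac1{2r}(1,1)$. Write $-b_i$ for $b_i$ with its orientation reversed.

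A *curve* is an oriented, nonseparating, simple closed curve. Write $n(\gamma)$ for its horizontal winding number. A curve is *monotone* if its first coordinate has positive derivative. It is *admissible* if it is monotone or is one of the $\pm b_s$.

A pair $(\gamma,\delta)$ is *positive* if the two curves meet in exactly one point and their tangent vectors there form a positive basis. We then write $\gamma+\delta$ for the oriented smoothing of the crossing.

Let $D_\delta$ be the Dehn twist that makes paths turn left onto $\delta$, and put $D_s=D_{b_s}$. For a positive pair, $\gamma+\delta$ is isotopic to both $D_\delta\gamma$ and $D_\gamma^{-1}\delta$. If both curves are admissible, $\gamma+\delta$ can be taken monotone.

**Theorem A.** *For every $r\ge1$ and every $r$-core $\alpha$, there is a unique family*
$$T_\gamma(u)\in 1+u\operatorname{End}(\Lambda)[[u]],$$
*indexed by admissible curves and depending only on their isotopy classes in $\Sigma$, with the following two properties.*

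1. *$T_{a_i}=\mathcal P_i$, $\ T_{b_s}=\Delta_s$ and $T_{-b_s}=\bar\Delta_s^{-1}$.*
2. *For every positive pair of admissible curves,*
$$T_\delta(v)\,T_\gamma(u)=T_\gamma(u)\,T_{\gamma+\delta}(uv)\,T_\delta(v).$$

*This family also has the following properties.*

3. *$T_{D_s\gamma}=\nabla_sT_\gamma\nabla_s^{-1}$.*
4. *If $\gamma$ and $\delta$ are disjoint, then $T_\gamma(u)$ and $T_\delta(v)$ commute.*

*There is a second family $T^\vee_\gamma$ satisfying (2)–(4), with $T^\vee_{a_i}=\mathcal T_i$, $\ T^\vee_{b_s}=\bar\Delta_s^{-1}$ and $T^\vee_{-b_s}=\Delta_s$.*

The pair $(a_i,b_s)$ gives (1.2). The pairs $(a_i,b_s)$ and $(-b_s,a_i)$ in the second family give the two companion relations of [RW1]. Theorem A therefore goes beyond [RW1] in two ways.

* It proves all these relations for $r=2$.
* For every $r\ge2$ it gives relations at all slopes. For example, any two straight curves in $\Sigma$ with directions $(n,m)$ and $(n',m')$, where $n,n'>0$ and $nm'-mn'=1$, form a positive pair. They may pass between the punctures in any way.

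For $r=1$ we recover the theorem of Garsia and Mellit. Section 6 states some of the new relations without topology.

**Sources of ideas.** Attaching dilogarithms to curves is an idea from skein theory. Proposition 4.2 is a double affine Hecke algebra counterpart of the identities in [Hu, Z], and we prove it directly. The link between that algebra and toroidal Fock spaces goes back to [VV, STU]. Theorem 3.2 gives an explicit link with $H_\lambda$, proved from (1.1) for all $r$. We use no quantum toroidal algebra and no theorem of [RW1, RW2, W].

## 2. Facts quoted from the literature

Put
$$Q=q^r,\qquad \tau=(qt)^{-1}.$$
These are algebraically independent. We adjoin $\tau^{1/2}$ to $\mathbb K$ for convenience. It does not occur in the final operators.

Let $N\ge2$ and $L=\mathbb K[x_1^{\pm1},\dots,x_N^{\pm1}]$. Let $w_j$ exchange $x_j$ and $x_{j+1}$, and let $X_j$ be multiplication by $x_j$. Define
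$$\sigma_j=\tau^{-1/2}\Big(\tau+\frac{\tau x_j-x_{j+1}}{x_j-x_{j+1}}(w_j-1)\Big),\qquad \pi f=\tau^{(1-N)/2}f(Qx_N,x_1,\dots,x_{N-1}),$$
$$Y_j=\sigma_j\cdots\sigma_{N-1}\,\pi\,\sigma_1^{-1}\cdots\sigma_{j-1}^{-1},\qquad \rho=\sigma_{N-1}\cdots\sigma_1X_1=X_N\pi Y_1^{-1}.$$

The operators $\sigma_j$, $X_1^{\pm1}$ and $Y_1^{\pm1}$ generate the double affine Hecke algebra $\mathcal H$ of $GL_N$, acting faithfully on $L$ [C]. The $Y_j$ commute with each other. Symmetric Laurent polynomials in $X_1,\dots,X_N$, or in $Y_1,\dots,Y_N$, commute with all $\sigma_j$. With $X_{j+N}=Q^{-1}X_j$ and $Y_{j+N}=QY_j$, we have
$$\pi X_{j+1}=X_j\pi,\qquad \rho Y_{j+1}=Y_j\rho.\tag{2.1}$$

The algebra $\mathcal H$ is graded by $\deg\sigma_j=0$, $\deg X_j=(1,0)$ and $\deg Y_j=(0,1)$. On degree $(m,m')$, conjugation by $\pi^N$ acts as $Q^m$, and conjugation by $X_1\cdots X_N$ acts as $Q^{-m'}$. In particular, a homogeneous central element of nonzero degree vanishes.

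We quote three facts about the nonsymmetric Macdonald polynomials $E_\eta=E_\eta(x;Q,\tau)$. They appear in these conventions in [Ma, §§2–4], and (F3) is due to Mimachi and Noumi [MN]. Write $\eta^+$ for the decreasing rearrangement of $\eta$, and compare vectors by their partial sums.

**(F1)** The $E_\eta$, $\eta\in\mathbb Z^N$, form a basis of $L$, and
$$Y_jE_\eta=Q^{\eta_j}\tau^{-l_j}E_\eta,\qquad l_j=\#\{l<j:\eta_l\ge\eta_j\}+\#\{l>j:\eta_l>\eta_j\}.$$
The coefficient of $x^\eta$ in $E_\eta$ is $1$. Every other monomial $x^\nu$ in $E_\eta$ has either $\nu^+<\eta^+$, or $\nu^+=\eta^+$ and $\nu<\eta$.

**(F2)** Put $\Phi\eta=(\eta_2,\dots,\eta_N,\eta_1+1)$. Then $\rho E_\eta\in\mathbb K^\times E_{\Phi\eta}$. If $\eta_j=\eta_{j+1}$, then $w_jE_\eta=E_\eta$. If $\eta_j<\eta_{j+1}$, then $E_{w_j\eta}\in\operatorname{span}(E_\eta,\sigma_jE_\eta)$.

**(F3)** For certain scalars $c_\eta$,
$$\sum_{\eta\in\mathbb N^N}c_\eta E_\eta(x)\overline{E_\eta}(y)=\prod_{j,l}\frac{(Q\tau x_jy_l;Q)_\infty}{(Qx_jy_l;Q)_\infty}\ \prod_j\frac1{1-x_jy_j}\ \prod_{j<l}\frac{1-\tau x_jy_l}{1-x_jy_l}.$$

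We also need the braid description of $\mathcal H$, due to Morton and Samuelson [MS, §3]; see also [JV]. Put $*=0\in\mathbb T$ and choose points $z_j=(\xi_j,\xi_j)$ with $1>\xi_1>\dots>\xi_N>0$. In a product of braids, the rightmost is performed first.

**(F4)** The algebra $\mathcal H$ is the group algebra of the braid group of $z_1,\dots,z_N$ in $\mathbb T\setminus\{*\}$, modulo two local relations:

* each counterclockwise half twist $\sigma$ satisfies $(\sigma-\tau^{1/2})(\sigma+\tau^{-1/2})=0$;
* each counterclockwise loop of one point around $*$ alone equals $Q$.

Here $\sigma_j$ is the half twist along the segment $z_jz_{j+1}$. The braid $X_j$ moves $z_j$ once to the right around the torus, and $Y_j$ moves it once upward. The degree of a braid is its total class in $H_1(\mathbb T)=\mathbb Z^2$.

Sources differ in their choices of orientation and order of composition. With ours, both $\rho$ and $\pi$ move $z_{j+1}$ to $z_j$ along the diagonal. Meanwhile $\rho$ moves $z_1$ straight to $z_N+(1,0)$, and $\pi$ moves $z_1$ straight to $z_N+(0,1)$. The relations (2.1) can be read from this picture.

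## 3. Wreath Macdonald polynomials from nonsymmetric ones

Let $N$ be a large multiple of $r$. Put $k_i=N_0+\dots+N_{i-1}$, and divide the variables into blocks $I_i=\{k_i+1,\dots,k_{i+1}\}$, $0\le i<r$. Let $W$ be the group of permutations preserving each block. Define
$$\mathcal A:L\to L^W,\qquad \mathcal Af=\sum_{w\in W}w(f/V),\qquad V=\prod_i\ \prod_{j<l\text{ in }I_i}(x_l-x_j).$$

This map is surjective. Its kernel is the sum, over $w_j\in W$, of the spaces $L^{w_j}=\ker(\sigma_j-\tau^{1/2})$. This has two consequences:

* $\mathcal A\sigma_j=-\tau^{-1/2}\mathcal A$ whenever $w_j\in W$;
* an operator commuting with all these $\sigma_j$ *descends* through $\mathcal A$ to an operator on $L^W$.

For $\nu\in\mathbb N^N$, put
$$\beta(\nu)_j=r\nu_j+r-1-i\qquad(j\in I_i).$$
If $\beta(\nu)$ has a repeated entry, then $\mathcal Ax^\nu=0$. Otherwise $\beta(\nu)^+=(\mu_m+N-m)_m$ for a partition $\mu$ with core $\alpha$, and $\mathcal Ax^\nu=\pm s_{[\mu]}(x)$. Here the $i$-th alphabet is $x_{I_i}$.

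Let $\eta(\lambda)$ be the vector that corresponds to $\lambda$ in this way and increases within each block. Put
$$P_\lambda=\mathcal AE_{\eta(\lambda)}.$$

**Lemma 3.1.** *We have $P_\lambda\in s_{[\lambda]}(x)+\operatorname{span}\{s_{[\mu]}(x):\mu<\lambda\}$.*

*Proof.* Let $x^\nu$ occur in $E_\eta$, where $\eta=\eta(\lambda)$. The operator $X_N\pi=\rho Y_1$ sends each $x^\nu$ to a nonzero multiple of $x^{\Phi\nu}$, and each $E_\eta$ to a nonzero multiple of $E_{\Phi\eta}$. Hence $x^{\Phi^k\nu}$ occurs in $E_{\Phi^k\eta}$. By (F1),
$$(\nu+\mathbf 1_k)^+\le(\eta+\mathbf 1_k)^+,\qquad \mathbf 1_k=(1^k,0^{N-k}).$$

We also have
$$\beta(\nu)=\sum_{s=0}^{r-1}(\nu+\mathbf 1_{k_s}),\qquad (\eta+\mathbf 1_{k_s})_j=\Big\lfloor\frac{\beta(\eta)_j+s}r\Big\rfloor.$$
The second formula shows that a single permutation sorts all the vectors $\eta+\mathbf 1_{k_s}$. Let $M_m$ denote the sum of the $m$ largest entries of a vector. Then
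$$M_m(\beta(\nu))\le\sum_sM_m(\nu+\mathbf 1_{k_s})\le\sum_sM_m(\eta+\mathbf 1_{k_s})=M_m(\beta(\eta)).$$

Thus $\beta(\nu)^+\le\beta(\eta)^+$. If equality holds, then $\nu\in W\eta$. Since $\eta$ increases within blocks, this gives $\nu\ge\eta$, and (F1) forces $\nu=\eta$. ∎

Define an algebra map $\operatorname{res}:\Lambda\to L^W$ by $p_n^{(i)}\mapsto q^{ni}p_n(x_{I_i})$ for $0\le i<r$. Put
$$\theta_N=\operatorname{res}\circ\,\phi_{1/t}.$$
In each degree $d\le\min N_i$, both maps are isomorphisms onto the $W$-invariant polynomials of degree $d$. Since $S^r=1$,
$$\operatorname{res}\Big(\frac{q^nS}{1-q^nS}\,p_n^{(i)}\Big)=\frac{q^{ni}}{1-Q^n}\Big(\sum_{j\le k_i}x_j^n+Q^n\sum_{j>k_i}x_j^n\Big).\tag{3.1}$$

**Theorem 3.2.** *For every $r\ge1$, if $\deg H_\lambda\le\min N_i$, then*
$$\theta_N(H_\lambda)\in\mathbb K^\times\,\mathcal AE_{\eta(\lambda)}\big(x;q^r,(qt)^{-1}\big).$$
*Moreover, the form $(F,G)=\langle\phi_qF,\overline{\phi_{1/t}G}\rangle$ satisfies $(H_\lambda,H_\mu)\ne0$ if and only if $\lambda=\mu$.*

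*Proof.* Apply $\mathcal A$ to (F3) in both sets of variables. By (F2), $\mathcal AE_\eta$ vanishes if $\eta$ has a repeated entry within a block, and it is a multiple of $P_\lambda$ if $\eta\in W\eta(\lambda)$. So the left side becomes a linear combination of the products $P_\lambda(x)\overline{P_\lambda}(y)$.

On the right side, everything is $W\times W$-invariant except the factors of the last two products whose indices lie in a single block. For a block of size $n$, these factors multiply to
$$\frac{g}{\prod_{j,l}(1-x_jy_l)},\qquad g=\prod_{j<l}(1-\tau x_jy_l)(1-x_ly_j).$$
The polynomial $g$ has degree $n-1$ in each variable. Its double antisymmetrization is therefore a constant in $\mathbb Z[\tau]$ times the two Vandermonde determinants. At $\tau=1$ the constant is $n!$, by Cauchy's determinant, so it is nonzero.

We obtain $\Pi=\sum_\lambda c'_\lambda P_\lambda(x)\overline{P_\lambda}(y)$ for some scalars $c'_\lambda$, where
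$$\log\Pi=\sum_{n,i}\frac{p_n(y_{I_i})}n\Big[p_n(x_{I_i})+\frac{1-\tau^n}{1-Q^n}\Big(\sum_{j\le k_i}x_j^n+Q^n\sum_{j>k_i}x_j^n\Big)\Big].$$
By (3.1) and $q\tau=1/t$, the bracket equals $q^{-ni}\operatorname{res}(\phi_{1/t}\phi_q^{-1}p_n^{(i)})$. Also $q^{-ni}p_n(y_{I_i})=\overline{\operatorname{res}p_n^{(i)}}(y)$.

Work in a fixed degree $d\le\min N_i$ and put $\tilde P_\lambda=\operatorname{res}^{-1}P_\lambda$. The Cauchy identity for Schur functions now gives
$$\sum_\mu s_{[\mu]}\otimes s_{[\mu]}=\sum_\lambda c'_\lambda\,\phi_q\phi_{1/t}^{-1}\tilde P_\lambda\otimes\overline{\tilde P_\lambda}.$$
So $\{c'_\lambda\phi_q\phi_{1/t}^{-1}\tilde P_\lambda\}$ and $\{\overline{\tilde P_\lambda}\}$ are dual bases for the Hall pairing.

By Lemma 3.1, $\tilde P_\lambda$ involves only $s_{[\mu]}$ with $\mu\le\lambda$, and its diagonal coefficient is nonzero. By duality, $\phi_q\phi_{1/t}^{-1}\tilde P_\lambda$ involves only $\mu\ge\lambda$, again with nonzero diagonal coefficient. The conditions (1.1) therefore say that
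$$\phi_{1/t}H_\lambda\in\operatorname{span}\{\tilde P_\mu:\mu\ge\lambda\}\cap\operatorname{span}\{\tilde P_\mu:\mu\le\lambda\}=\mathbb K\tilde P_\lambda.$$
This proves the first claim. The duality of the two bases proves the second. ∎

## 4. A dilogarithm for every curve

In this section, curves lie in $\mathbb T\setminus\{*,z_1,\dots,z_N\}$ and need not be monotone.

Let $\Gamma$ be the group of orientation-preserving homeomorphisms of $\mathbb T$ that fix $*$ and permute the $z_j$. It preserves the local relations in (F4), so it acts on $\mathcal H$. This action factors through the mapping class group.

Put $\xi_0=1$ and $\xi_{N+1}=0$. For $0\le k\le N$, let $a^k$ be a rightward horizontal circle at a height between $\xi_{k+1}$ and $\xi_k$. Let $b^k$ be the corresponding upward vertical circle. The twist $D_{b^0}$ fixes all $\sigma_j$ and $Y_j$, and sends $X_1$ to $X_1Y_1$.

Define
$$\psi(z)=\exp\sum_{n\ge1}\frac{(-z)^n}{n(1-Q^n)},\qquad\text{so that}\qquad\psi(Qz)=(1+z)\psi(z).$$

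**Proposition 4.1.** *For each curve $\gamma$ there is a unique series $\Psi_\gamma(u)\in1+u\mathcal H[[u]]$ with the following properties.*

* *(a) Its coefficient of $u^m$ has degree $m[\gamma]\in H_1(\mathbb T)$.*
* *(b) It commutes with every braid that avoids $\gamma$.*
* *(c) If the strands of a braid $h$ cross $\gamma$ exactly once in total, from left to right, then*
$$\Psi_\gamma(u)\,h\,\Psi_\gamma(u)^{-1}=h+uD_\gamma(h).$$

*We have $g\Psi_\gamma=\Psi_{g\gamma}$ for $g\in\Gamma$. In particular, $\Psi_\gamma$ is an isotopy invariant. Moreover,*
$$\Psi_{b^k}=\prod_{j=k+1}^{k+N}\psi(uY_j),\qquad \Psi_{-b^k}=\prod_{j=k+1}^{k+N}\psi(QuY_j^{-1}),\qquad \Psi_{a^k}=\prod_{j=k+1}^{k+N}\psi(QuX_j).\tag{4.1}$$

*Proof.* First take $\gamma=b^0$ and $\Psi=\prod_{j=1}^N\psi(uY_j)$. Property (a) is clear.

The braids avoiding $b^0$ come from the braid group of an annulus with the puncture $*$. That group is generated by the $\sigma_j$, by $Y_1$, and by a loop around $*$. This gives (b).

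By (2.1), $\Psi\rho=\rho\,\Psi\,(1+uY_1)$. Since $\Psi$ commutes with the $\sigma_j$,
$$\Psi X_1\Psi^{-1}=X_1+uX_1Y_1.\tag{4.2}$$
This is (c) for $h=X_1$. The space of configurations with exactly one point on $b^0$ is connected. So any $h$ as in (c) can be written $h_1X_1h_2$ with $h_1,h_2$ avoiding $b^0$. This proves (c) in general.

Properties (b) and (c) determine conjugation by $\Psi$ on generators of $\mathcal H$. The quotient of two solutions is therefore central. By (a), its coefficients of positive powers of $u$ have nonzero degree, so they vanish. This proves uniqueness for $b^0$.

The group $\Gamma$ acts transitively on curves, because the complement of a curve is an annulus containing all the marked points. Conditions (a)–(c) are natural under $\Gamma$. Existence, uniqueness and equivariance follow for every $\gamma$.

The other two formulas in (4.1) with $k=0$ are checked in the same way. For $a^0$, use $h=Y_1^{-1}$, which has $D_{a^0}(h)=X_1Y_1^{-1}$. For $-b^0$, use $h=X_1^{-1}$, which has $D_{b^0}(h)=Y_1^{-1}X_1^{-1}$. By (2.1), the proposed products satisfy the required identities
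$$\Psi_{a^0}Y_1^{-1}\Psi_{a^0}^{-1}=(1+uX_1)Y_1^{-1},\qquad \Psi_{-b^0}X_1^{-1}\Psi_{-b^0}^{-1}=(1+uY_1^{-1})X_1^{-1}.\tag{4.3}$$

Finally, extend the motion $\rho$ to an isotopy of $\mathbb T$ fixing $*$. Its end map carries $b^k$ to $b^{k-1}$ and acts on braids by $h\mapsto\rho h\rho^{-1}$. The motion $\pi$ does the same for $a^k$. Equivariance and (2.1) give (4.1) for all $k$. ∎

**Proposition 4.2.** *For every positive pair,*
$$\Psi_\delta(v)\Psi_\gamma(u)=\Psi_\gamma(u)\Psi_{\gamma+\delta}(uv)\Psi_\delta(v).$$
*If $\gamma$ and $\delta$ are disjoint and homologous in $\mathbb T$, then $\Psi_\gamma(u)$ and $\Psi_\delta(v)$ commute.*

*Proof.* The complement of a positive pair is a disc containing all the marked points. By equivariance we may therefore assume $(\gamma,\delta)=(a^0,b^0)$. Then $\Psi_{\gamma+\delta}=D_{b^0}\Psi_{a^0}$, and all three series commute with every $\sigma_j$.

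Write $X=X_1$ and $Y=Y_1$. By (4.2) and (4.3), conjugation acts as follows:
$$\begin{aligned}\Psi_\gamma(u)&:\quad X\mapsto X,\qquad Y^{-1}\mapsto Y^{-1}+uXY^{-1};\\ \Psi_\delta(v)&:\quad X\mapsto X+vXY,\qquad Y\mapsto Y;\\ \Psi_{\gamma+\delta}(uv)&:\quad Y^{-1}\mapsto Y^{-1}+uvX.\end{aligned}$$
The last line comes from applying $D_{b^0}$ to the first.

Conjugation by either side of the claimed identity thus sends $Y^{-1}$ to
$$Y^{-1}+uXY^{-1}+uvX.$$
So $C=(\text{right side})^{-1}(\text{left side})$ commutes with $Y_1$ and with all $\sigma_j$, and hence with $\pi^N$. Its coefficient of $u^mv^{m'}$ has degree $(m,m')$, so it vanishes for $m>0$. At $u=0$ we have $C=1$. Therefore $C=1$.

Two disjoint homologous curves cut $\mathbb T$ into two annuli. If the annulus not containing $*$ contains $k$ of the $z_j$, the pair is $\Gamma$-equivalent to $\{b^0,b^k\}$. The two series then commute by (4.1). ∎

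The next lemma realizes vertical Dehn twists by diagonal operators. By (F1), any function on the group of monomials $q^{\mathbb Z}t^{\mathbb Z}$ can be applied to $Y_j$ as an operator on $L$.

**Lemma 4.3.** *Let $c\in q^{\mathbb Z}t^{\mathbb Z}$. Choose $f:q^{\mathbb Z}t^{\mathbb Z}\to\mathbb K^\times$ with $f(Qy)=yf(y)$, and put $G_k=\prod_{j=k+1}^{k+N}f(cY_j)$. Then for $h\in\mathcal H$ of degree $(m,m')$,*
$$G_khG_k^{-1}=c^mD_{b^k}(h).$$

*Proof.* The operator $G_0$ is scalar on each joint eigenspace of the symmetric polynomials in $Y_1,\dots,Y_N$. So it commutes with all $\sigma_j$ and $Y_j$. By (2.1), $G_0\rho=\rho\,G_0\,cY_1$, which gives $G_0X_1G_0^{-1}=cX_1Y_1$. This proves the case $k=0$. For general $k$, use $G_k=\rho^{-k}G_0\rho^k$ and the last paragraph of the proof of Proposition 4.1. ∎

## 5. Proof of Theorem A

### Step 1. Finitely many variables

Choose small closed discs $U_i$ around the punctures $o_i$. Note that $o_{r-1}=*$. Place the points $z_j$, $j\in I_i$, on the diagonal inside $U_i$, just above $o_i$.

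Identify $\Sigma$ with $\mathbb T\setminus\bigcup U_i$ by a radial homeomorphism near the discs. Curves in $\Sigma$ then become curves in the sense of Section 4, with $a_i=a^{k_i}$ and $b_s=b^{k_s}$.

The group $H_1(\Sigma)$ is free on $[a_0],[b_0],\dots,[b_{r-1}]$. The classes $[a_i]-[a_{i+1}]$ and $[b_i]-[b_{i+1}]$ are opposite loops around $o_i$. Hence
$$[a_i]=[a_0]+[b_0]-[b_i].$$
So there is a character $\kappa$ of $H_1(\Sigma)$ with
$$\kappa(a_i)=\tau q^i,\qquad \kappa(b_s)=q^{r-N-s}\qquad(0\le i,s<r).$$

For $w_j\in W$, the braid $\sigma_j$ takes place inside one disc. By Proposition 4.1(b), the series $\Psi_\gamma(\kappa(\gamma)u)$ therefore descends to a series $T^N_\gamma(u)$ of operators on $L^W$.

Since $\kappa(\gamma+\delta)=\kappa(\gamma)\kappa(\delta)$, the $T^N_\gamma$ satisfy both assertions of Proposition 4.2. This holds for all curves in $\Sigma$, monotone or not.

### Step 2. Limits

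Let $A$ be an operator on $\Lambda$, and let $A^N$ be operators on $L^W$. Write $A^N\to A$ if, for each $F\in\Lambda$,
$$A^N\theta_N(F)=\theta_N(AF)\qquad\text{for all large multiples $N$ of $r$}.$$
For series, apply this definition to each coefficient.

Limits are unique, because $\theta_N$ is eventually injective in bounded degree. They respect sums and products. They therefore also respect inverses of series with constant term $1$.

### Step 3. Horizontal curves

We have $p_n[\tilde X^{(i)}]=(1-q^nS)^{-1}(1-t^nS^{-1})^{-1}p_n^{(i)}$. Hence
$$\phi_{1/t}\,p_n[\tilde X^{(i)}]=-\tau^n\frac{q^nS}{1-q^nS}\,p_n^{(i)}.\tag{5.1}$$
Also $\log\mathcal P_i(u)=-\sum_n(-u)^np_n[\tilde X^{(i)}]/n$. By (3.1),
$$\theta_N(\mathcal P_i(u))=\prod_{j\le k_i}\psi(\tau q^iux_j)\prod_{j>k_i}\psi(Q\tau q^iux_j).$$
By (4.1), $\Psi_{a_i}(\kappa(a_i)u)$ is multiplication by this same $W$-invariant series. Thus $T^N_{a_i}\to\mathcal P_i$.

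### Step 4. Vertical curves and $\nabla_s$

Let $\eta=\eta(\lambda)$ and $j\in I_i$. Let $m$ be the row with $\beta(\eta)_j=\lambda_m+N-m$. The number $l_j$ in (F1) counts the entries of $\beta(\eta)$ larger than $\beta(\eta)_j$, so $l_j=m-1$. The eigenvalue of $Y_j$ on $E_\eta$ is therefore
$$q^{N-r+i}\cdot q^{\lambda_m}t^{m-1}.$$

Here $q^{\lambda_m}t^{m-1}$ is the weight of the first cell outside $\lambda$ in the $m$-th row. That cell has color $i$. If $i\ge s$, the eigenvalue of $\kappa(b_s)Y_j$ is $q^{i-s}$ times its weight. If $i<s$, the eigenvalue of $\kappa(b_s)Y_{j+N}$ is $q^{i-s+r}$ times its weight.

So the eigenvalues of $\kappa(b_s)Y_j$, for $k_s<j\le k_s+N$, are the weights of the first cells of color $s$ outside $\lambda$ in the first $N$ rows.

Suppose that $f(Qy)=g(y)f(y)$, where $f$ takes invertible values. Telescoping along each row gives
$$\prod_{j=k_s+1}^{k_s+N}f(\kappa(b_s)Y_j)\,E_{\eta(\lambda)}=C\prod_{\substack{\square\in\lambda\\ \text{color }s}}g(\chi_\square)\,E_{\eta(\lambda)},\tag{5.2}$$
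where $C$ is invertible and independent of $\lambda$.

Apply (5.2) to the following three functions:

* $f(y)=\psi(vy)$, for which $g(y)=1+vy$;
* $f(y)=\psi(Qv/y)$, for which $g(y)=(1+v/y)^{-1}$;
* the function $f$ of Lemma 4.3, for which $g(y)=y$.

Divide $T^N_{\pm b_s}$ by the corresponding scalar series $C$. This affects neither commutation nor five-term relations for admissible pairs, because a vertical curve in such a pair appears once on each side. By (4.1) and Theorem 3.2,
$$T^N_{b_s}\to\Delta_s,\qquad T^N_{-b_s}\to\bar\Delta_s^{-1}.$$

Now take $c=\kappa(b_s)$ in Lemma 4.3. The twist $D_s$ fixes $\sigma_j$ for $w_j\in W$, so $C^{-1}G_{k_s}$ descends to an invertible operator $\nabla^N_s$. By (5.2) and Theorem 3.2, $(\nabla_s^N)^{\pm1}\to\nabla_s^{\pm1}$. Since $[D_s\gamma]=[\gamma]+n(\gamma)[b_s]$, Lemma 4.3 and equivariance give, for monotone $\gamma$,
$$T^N_{D_s\gamma}=\nabla^N_s\,T^N_\gamma\,(\nabla^N_s)^{-1}.\tag{5.3}$$

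### Step 5. All monotone curves

We show by induction on $n(\gamma)$ that $T^N_\gamma$ has a limit.

*The case $n(\gamma)=1$.* Slide $\gamma$ vertically until it agrees with $a_0$ on the $r$ vertical circles through the punctures. These circles cut $\mathbb T$ into annuli with cores $b_s$. In each annulus, two crossing arcs with the same endpoints differ by a power of $D_s$. So $\gamma$ is isotopic to $\prod_sD_s^{d_s}a_0$ for some $\mathbf d\in\mathbb Z^r$. The limit exists by Step 3 and (5.3).

*The case $n=n(\gamma)\ge2$.* The curve meets $b_0$ in $n$ points, and its first-return map on them is an $n$-cycle. Choose two of these points that are adjacent on $b_0$. In a thin rectangle around the segment between them, replace the two parallel strands by two crossing monotone strands.

The first-return map is multiplied by a transposition. It splits into two cycles, one through each chosen point. We therefore get two simple monotone curves crossing exactly once. In a suitable order they form a positive pair $(\gamma',\gamma'')$, with $\gamma'+\gamma''=\gamma$ and $n(\gamma'),n(\gamma'')<n$. By Step 1,
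$$T^N_\gamma(uv)=T^N_{\gamma'}(u)^{-1}\,T^N_{\gamma''}(v)\,T^N_{\gamma'}(u)\,T^N_{\gamma''}(v)^{-1}.$$
The right side has a limit by induction.

Define $T_\gamma$ to be the limit of $T^N_\gamma$. It depends only on the isotopy class of $\gamma$, because $T^N_\gamma$ does. Property (1) is Steps 3 and 4. Properties (2), (3) and (4) follow by taking limits in Step 1 and (5.3). When only vertical curves are involved, (3) and (4) hold because the operators are diagonal.

For uniqueness, note that when $n(\gamma)=1$ we have $D_s\gamma=\gamma+b_s$ and $D_s^{-1}\gamma=(-b_s)+\gamma$. So (1) and (2) determine $T_\gamma$ for $n(\gamma)=1$, and the splitting above determines the rest. This also shows that every $T_\gamma$ is defined over $\mathbb Q(q,t)$.

### Step 6. The second family

The coefficient of $u^m$ in $T_\gamma(u)$ is homogeneous of degree $m\,n(\gamma)$. For a homogeneous operator $A$, define $A^\star$ by
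$$(A^\star F,G)=(F,AG),$$
using the form in Theorem 3.2. The map $A\mapsto A^\star$ is antilinear and reverses products. Extend it to series coefficientwise. By Theorem 3.2,
$$\Delta_s^\star=\bar\Delta_s,\qquad \bar\Delta_s^\star=\Delta_s,\qquad \nabla_s^\star=\nabla_s^{-1}.$$

Let $A$ be multiplication by $p_n[\tilde X^{(i)}]$. By (5.1), $A^\star=\phi_q^{-1}B^\perp\phi_q$, where
$$B=\overline{\phi_{1/t}\,p_n[\tilde X^{(i)}]}=(qt)^n(1-q^nS^{-1})^{-1}p_n^{(i)}.$$
Thus $A^\star$ is a derivation. It kills $p_m^{(j)}$ for $m\neq n$. Since $S^{-1}$ is the transpose of $S$, it sends $p_n^{(j)}$ to
$$\langle(1-q^nS)p_n^{(j)},B\rangle=n(qt)^n\delta_{ij}.$$
Hence $A^\star=(qt)^n(p_n^{(i)})^\perp$, and
$$\mathcal P_i^\star(u)=\sum_k(qtu)^ke_k^\perp[X^{(i)}].$$

Define
$$T_\gamma^\vee(u)=T_\gamma^\star\big((-\tau)^{n(\gamma)}u\big)^{-1},$$
where the substitution is made after applying $\star$. This family has the stated initial values. The map $A\mapsto(A^\star)^{-1}$ is multiplicative and fixes $\nabla_s$, and $n(\gamma+\delta)=n(\gamma)+n(\delta)$. So (2)–(4) carry over. ∎

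## 6. Two explicit consequences

For $\mathbf d\in\mathbb Z^r$, put $\nabla^{\mathbf d}=\prod_s\nabla_s^{d_s}$ and $\mathcal P^{\mathbf d}(u)=\nabla^{\mathbf d}\mathcal P_0(u)\nabla^{-\mathbf d}$.

**Corollary 6.1.** *Let $\mathbf d,\mathbf e\in\mathbb Z^r$. Read the nonzero entries of $\mathbf e-\mathbf d$ cyclically, from a suitable starting point.*

* *If they are $+1,-1,\dots,+1,-1$, then $\mathcal P^{\mathbf d}(u)$ and $\mathcal P^{\mathbf e}(v)$ commute.*
* *If they are $+1,-1,\dots,-1,+1$, then*
$$\mathcal P^{\mathbf d}(u)^{-1}\,\mathcal P^{\mathbf e}(v)\,\mathcal P^{\mathbf d}(u)\,\mathcal P^{\mathbf e}(v)^{-1}$$
*is a series in the single variable $uv$.*

*Proof.* After conjugating by $\nabla^{-\mathbf d}$, we may assume $\mathbf d=0$. By (3), $\mathcal P^{\mathbf e}=T_\delta$ with $\delta=\prod_sD_s^{e_s}a_0$.

Change the vertical coordinate so that $a_0$ has height $0$ and all punctures have height $1/2$. We may represent $\delta$ by any graph whose lifted heights over successive punctures are within $1/2$ of the successive partial sums of $\mathbf e$. From a suitable starting puncture, these sums all lie in $\{0,1\}$. Use the heights $1/4$ and $3/4$ respectively, and interpolate monotonically between them.

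In the first case the graph closes up and misses $a_0$, so (4) applies. In the second case, take the final height to be $5/4$, so that the graph closes up. It then crosses $a_0$ once, upward, so (2) applies. ∎

Write $e_k[\tilde X^{(i)}]H_\lambda=\sum_\mu d^{(i)}_{\mu\lambda}H_\mu$. The support condition and the tableau formula of [RW1] now hold for every $r$.

**Corollary 6.2.** *For every $r\ge1$, we have $d^{(i)}_{\mu\lambda}=0$ unless $\lambda\subset\mu$. For any color $s$,*
$$d^{(i)}_{\mu\lambda}=\sum_{\lambda=\nu_0\subset\dots\subset\nu_k=\mu}\ \prod_{j=1}^k\frac{\chi_j}{\chi_j+\dots+\chi_k}\,d^{(i)}_{\nu_j\nu_{j-1}}.$$
*Each step adds one cell of every color, and $\chi_j$ is the weight of the cell of color $s$ in $\nu_j/\nu_{j-1}$.*

*Proof.* Rewrite (1.2) as
$$\Delta_s(v)\mathcal P_i(u)\Delta_s(v)^{-1}=\mathcal P_i(u)\nabla_s\mathcal P_i(uv)\nabla_s^{-1}.$$
Take the $(\mu,\lambda)$ entry of the coefficient of $u^k$. On the right it is a polynomial in $v$. On the left it is
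$$d^{(i)}_{\mu\lambda}\,\frac{\prod_{\mu}(1+v\chi)}{\prod_{\lambda}(1+v\chi)},$$
with products over cells of color $s$. Distinct cells have distinct weights, and $s$ is arbitrary. So $d^{(i)}_{\mu\lambda}\ne0$ forces $\lambda\subset\mu$.

Comparing coefficients of $v$ gives
$$\Big(\sum_{\substack{\square\in\mu/\lambda\\ \text{color }s}}\chi_\square\Big)\,d^{(i)}_{\mu\lambda}=\sum_{\nu_1}\chi_1\,d^{(i)}_{\mu\nu_1}d^{(i)}_{\nu_1\lambda}.$$
Iterating this identity proves the formula. ∎

The degree-one coefficients depend on the normalization of $H_\lambda$. They are computed in [RW1] for $r\ge3$. We do not compute them for $r=2$, and Theorem A does not need them.
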